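\documentclass[onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Geometric phase induced in a qubit by a large many-body system
at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric phase of a qubit dephased by a system of $N$ spins is
studied for large $N$ at a fixed coupling of any strength. For local
Hamiltonians obeying a sum-rule condition, we prove a Gaussian bound on
the decoherence factor that needs neither a gap nor any decay of
correlations. It follows that the zero of the geometric phase determines
the ground state energy density up to $O(N^{-1/2})$, and hence locates
the quantum phase transitions. Under two further conditions the phase
obeys a universal $\sqrt N$ law, independent of the coupling strength and
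of the evolution time. For the XY chain we obtain the phase with a
vanishing error, uniformly through the critical point, together with its
exact finite-size scaling function.
\end{abstract}

\maketitle

\section{Introduction}

A qubit is never perfectly isolated, and so the geometric phase has been
extended to mixed states and to nonunitary evolutions
\cite{sjoqvist00,tong04}. The extension was driven in part by geometric
quantum gates, for which the environment is a source of error. It also
turns the qubit into a probe, because the phase keeps a record of the
environment. What this record contains is still poorly understood when
the environment is large and strongly correlated.

The Berry phase of a many-body ground state is known to be singular at
quantum critical points \cite{carollo05,zhu06}. The same is true of the
ground state Berry phase of an attached spin \cite{yuan07}, and of the
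phases of reduced states studied more recently \cite{vasani26}. Yi and
Wang \cite{yi07} considered instead the phase that a qubit acquires while
it decoheres. They argued that at weak coupling it signals criticality,
and supported this with numerical results for the XY chain. Cucchietti
{\it et al.} \cite{cucchietti10} measured the effect with a two-level
model of the bath. They also expanded the phase for the Ising chain to
third order in the coupling, with coefficients that are singular at the
critical point and grow with $N$. Zhang {\it et al.} \cite{zhang12}
treated a chain with three-spin terms, using a momentum cutoff and only
the modulus of the decoherence factor, and concluded that the method works
well only at weak coupling. These calculations concern solvable baths, and
none of them controls the limit of large $N$ at fixed coupling. Does the
induced phase detect criticality in that limit, and does it do so in
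models that cannot be solved?

We show that the answer to both questions is yes. The main difficulty is
to control the decoherence factor in a critical ground state. Rigorous
Gaussian estimates are available for product states \cite{wild23} and for
states whose correlations decay quickly \cite{goderis89,cramer26}. In
$d$ dimensions, the recent bounds of Ref.~\cite{cramer26} need a decay
faster than the power $2d$ of the inverse distance. We use instead the
fact that the state minimizes the energy. To our knowledge the resulting
bound, Eq.~(\ref{echo}), is the first of its kind that assumes no decay
of correlations.

Section II derives the general results, Eqs.~(\ref{echo}), (\ref{node})
and (\ref{law}). Section III gives sharper results for the XY chain, and
Sec.~IV concludes.

\section{General formalism}

In this section we first express the geometric phase through the
decoherence factor, and bound that factor. We then show that the phase
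determines the ground state energy, and finally find its limiting form.

Let the qubit and the $N$ spins evolve under ($\hbar=1$)
\begin{equation}
H=\mu|\!\uparrow\rangle\langle\uparrow\!|+H_m(\lambda)
 +gV\otimes|\!\uparrow\rangle\langle\uparrow\!|,\qquad
H_m(\lambda)=H_0+\lambda V,
\end{equation}
with $g\neq0$. The initial state is
$(\cos\theta|\!\uparrow\rangle+\sin\theta|\!\downarrow\rangle)\otimes|G\rangle$,
where $|G\rangle$ is a ground state of $H_m$ with energy $E_0$. We write
$\av{\cdot}$ for averages in $|G\rangle$, and put $\delta V=V-\av V$,
$\Delta V=\av{\delta V^2}^{1/2}$ and $K=H_m+gV$. The populations of the
qubit are constant, and its coherence is
$\cos\theta\sin\theta\,e^{-i\mu t}F(t)$, with
\begin{equation}
F(t)=\av{e^{-i(K-E_0)t}}=e^{-ig\av Vt}f(t),\qquad
f(t)=\av{e^{-iLt}},\qquad L=H_m-E_0+g\,\delta V .
\end{equation}

We take $0<\theta<\pi/4$. Replacing $\theta$ by $\pi/2-\theta$ only
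reverses the sign of the phase. Write $e^{-i\mu t}F=|F|e^{-i\phi}$. The
eigenvector of the reduced density matrix with the larger eigenvalue is
$|\psi\rangle=\cos\frac\alpha2|\!\uparrow\rangle
+e^{i\phi}\sin\frac\alpha2|\!\downarrow\rangle$, where
$\tan\alpha=|F|\tan2\theta$. It remains smooth where $F$ vanishes. Since
the qubit starts in a pure state, its geometric phase \cite{tong04} after
a time $T$ is
$\Phi_g=\arg\langle\psi(0)|\psi(T)\rangle-\int_0^T\sin^2\frac\alpha2\,\dot\phi\,dt$.
Define
\begin{equation}
w(y)=\tfrac12\left[1-(1+y\tan^22\theta)^{-1/2}\right],\qquad q(y)=w(y)/y,
\end{equation}
so that $\sin^2\frac\alpha2=w(|f|^2)$ and $q$ is smooth and positive on
$[0,1]$. With $\Omega=\mu+g\av V$ we have
$|f|^2\dot\phi=\Omega|f|^2-\mathrm{Im}(f^*\dot f)$, and therefore
\begin{equation}
\Phi_g=\beta-\Omega\,\tau+R,\qquad
\tau=\int_0^Tw(|f|^2)\,dt,\qquad
R=\int_0^Tq(|f|^2)\,\mathrm{Im}(f^*\dot f)\,dt .\label{gp}
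\end{equation}
Here $\beta=\arg(1+e^{i\phi}\tan\theta\tan\frac\alpha2)$ is evaluated at
$t=T$. Because $\alpha\le2\theta$, it is a smooth function of
$e^{-i\mu T}F(T)$, bounded by $\pi/2$ and vanishing with $F(T)$.
Equation (\ref{gp}) defines $\Phi_g$ as a real number, followed
continuously from $\Phi_g=0$ at $T=0$. This number can be obtained by
tomography of the qubit, as in Ref.~\cite{cucchietti10}.

We now specify the many-body system. An operator is called $\ell$-local if
it is a sum $A=\sum_YA_Y$ of terms acting on sets $Y$ of at most $\ell$
sites. Its strength is $\|A\|_*=\max_i\sum_{Y\ni i}\|A_Y\|$, so that
$\|A\|\le N\|A\|_*$. We assume that $H_m$, $V$ and $K$ are $\ell$-local
with strength at most $J$, and that $|g|\le g_0$. The constants $\ell$,
$J$ and $g_0$ are arbitrary but independent of $N$. Counting the
overlapping terms gives the standard estimate (compare
Ref.~\cite{kuwahara16}): the commutator of an $\ell_1$-local and an
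$\ell_2$-local operator is $(\ell_1+\ell_2)$-local, and
\begin{equation}
\|[A,B]\|_*\le2(\ell_1+\ell_2)\|A\|_*\|B\|_* .\label{comm}
\end{equation}
By induction, an $n$-fold nested commutator $C_n$ of $H_m$, $V$ and $K$ is
$(n+1)\ell$-local, with
\begin{equation}
\|C_n\|_*\le J(2\ell J)^n(n+1)!\,.\label{nest}
\end{equation}

Some condition must exclude $[V,H_m]=0$, where there may be no dephasing
at all. Let $D=[V,[H_m,V]]$ be the operator of the $f$-sum rule. We assume
that there are $\kappa>0$ and $\Lambda\ge0$, independent of $N$, such that
\begin{equation}
D+\Lambda(H_m-E_0)\ge\kappa N .\tag{A}
\end{equation}
This says that the $f$-sum is extensive in all states of low energy
density. It involves neither a gap nor a correlation length.

Condition (A) can be checked without solving the model. Take the Ising
model $H_m=-\sum_{\langle ij\rangle}\sigma^x_i\sigma^x_j+\lambda V$, with
$V=-\sum_i\sigma_i^z$ and $\lambda>0$, on a $d$-dimensional torus of even
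side at least four. Write $H_m=H_c+H_p$, where
$H_p=-\frac12\sum_{\langle ij\rangle}(\sigma^x_i\sigma^x_j-\sigma^y_i\sigma^y_j)$.
Then $H_c$ commutes with $V$ and $D=-16H_p$, so
$D+16(H_m-E_0)=16(H_c-E_0)$. Diagonalizing $H_c$ bond by bond gives
$H_c\ge-N\max(d,\lambda)$. For $\lambda\le d$, a product trial state with
$\av{\sigma^z}=\lambda/2d$ gives $E_0/N\le-d-\lambda^2/4d$. For
$\lambda>d$, a product of two-site ground states gives
$E_0/N\le-(\lambda^2+1/4)^{1/2}$. Thus (A) holds in every dimension,
uniformly on compact intervals of $\lambda>0$, the critical point
included.

We now prove the first result. {\it Under (A) there are $c,t_0>0$,
depending only on $\ell,J,g_0,\kappa,\Lambda$, such that for every $N$ and
every ground state}
\begin{equation}
|F(t)|\le e^{-cNg^2t^2},\qquad 0\le t\le t_0 .\label{echo}
\end{equation}
Below, $c$ and $C$ denote positive constants independent of $N$, whose
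values may change from line to line.

The idea is to cool the evolved state in imaginary time and to show that
its energy stays extensive. Conjugation in imaginary time was used for
other spectral bounds in Ref.~\cite{arad16}. Put $U=e^{-iKt}$ and
$|\varphi_s\rangle=e^{-s(H_m-E_0)}U|G\rangle$ for $0\le s\le t_0$. Let
$\av\cdot_s$ be the normalized average in this state, and let
$\varepsilon(s)=\av{H_m-E_0}_s\ge0$. Since
$\partial_s\ln\|\varphi_s\|=-\varepsilon(s)$, we have
\begin{equation}
|F(t)|=|\langle G|\varphi_{t_0}\rangle|
\le\exp\Big[-\int_0^{t_0}\varepsilon(s)\,ds\Big].\label{cool}
\end{equation}
The vector $|\varphi_s\rangle$ is an eigenvector, with eigenvalue $E_0$, of
$B_s=e^{-sH_m}UH_mU^\dagger e^{sH_m}$. Write $\ad_AB=[A,B]$, and
abbreviate $\ad_{H_m}$ to $\ad$. We have
$UH_mU^\dagger=H_m+g(1-e^{-it\,\ad_K})V$. Duhamel's formula and
$\ad_VV=0$ then give
\begin{equation}
B_s=H_m+ig\Big[H_m,\int_0^te^{-(s+it')\ad}V\,dt'\Big]
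+g^2\int_0^t\!dt'\!\int_0^{t'}\!dt''\,
e^{-s\,\ad}\,e^{-i(t-t')\ad_K}\,\ad_V\,e^{-it''\ad}\,[H_m,V].\label{Bs}
\end{equation}
Put $u=gt$, and let $X$ be the Hermitian part of
$t^{-1}\int_0^te^{-(s+it')\ad}V\,dt'$. The real part of
$\av{B_s}_s=E_0$ reads
\begin{equation}
0=\varepsilon+u\av{i[H_m,X]}_s+\tfrac12u^2\av Z_s ,\label{bal}
\end{equation}
where $u^2Z/2$ is the Hermitian part of the last term of Eq.~(\ref{Bs}).

Choose $t_0\le1/(12\ell J)$ and expand the exponentials. In the last
integrand of Eq.~(\ref{Bs}) the term of order zero is $D$. By
Eq.~(\ref{nest}), the terms of order $p$ have total norm at most
$NJ(2\ell J)^{p+2}(3t_0)^p(p+3)!/p!$. Next, $X=\sum_nx_n\ad^nV$ with
$|x_n|\le(2t_0)^n/n!$. By Eqs.~(\ref{comm}) and (\ref{nest}),
\[
\|[\ad^nV,[\ad^mV,H_m]]\|\le
4N\ell^2J^3(n+m+3)(m+2)(2\ell J)^{n+m}(n+1)!\,(m+1)!\,.
\]
Both series converge. Hence there are $C_1,C_2>0$, depending only on
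$\ell$ and $J$, such that
\begin{equation}
\|[X,[X,H_m]]\|\le C_1N,\qquad \|Z-D\|\le C_2t_0N .
\end{equation}

The term linear in $u$ is controlled by the fact that no unitary can bring
the energy below $E_0$. For real $y$, Taylor's formula gives
\begin{equation}
0\le\av{e^{iyX}(H_m-E_0)e^{-iyX}}_s
\le\varepsilon-y\av{i[H_m,X]}_s+\tfrac12C_1y^2N .
\end{equation}
Taking $y=-\zeta u$ with $\zeta=\kappa/4C_1$, we find
$u\av{i[H_m,X]}_s\ge-\varepsilon/\zeta-\kappa u^2N/8$. Now decrease $t_0$
until $C_2t_0\le\kappa/4$. Then (A) gives
$\av Z_s\ge\frac34\kappa N-\Lambda\varepsilon$. Inserting both estimates in
Eq.~(\ref{bal}), we obtain
\begin{equation}
\big(\zeta^{-1}+\tfrac12\Lambda u^2\big)\,\varepsilon(s)\ge\tfrac14\kappa u^2N .
\end{equation}
Since $|u|\le g_0t_0$, this gives $\varepsilon(s)\ge cu^2N$, and
Eq.~(\ref{cool}) proves Eq.~(\ref{echo}). Comparing the terms of order
$t^2$ in Eq.~(\ref{echo}) also gives $\Delta V^2\ge cN$.

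With this bound we can relate the geometric phase to the ground state
energy density $e_N(\lambda)=E_0/N$. {\it Let (A) hold uniformly for
$\lambda$ in a compact interval $I$, and let
$(|g|\sqrt N)^{-1}\le T\le t_0$. For each $\lambda$ the phase $\Phi_g$ has
a zero as a function of $\mu$, and any such zero $\mu_*(\lambda)$
satisfies}
\begin{equation}
\int_I\Big|\frac{\mu_*(\lambda)}{gN}+e_N'(\lambda)\Big|^2d\lambda\le\frac CN .
\label{node}
\end{equation}

To see this, note that $L|G\rangle=g\,\delta V|G\rangle$. Hence
$|\dot f|\le|g|\Delta V$ and $|f|\ge1-\frac12(g\Delta Vt)^2$. The second
inequality, with $\Delta V^2\ge cN$, gives $\tau\ge c/(|g|\Delta V)$. The
first, with Eq.~(\ref{echo}), gives $|\beta|+|R|\le C\Delta V/\sqrt N$. In
Eq.~(\ref{gp}) the quantities $\tau$ and $R$ do not depend on $\mu$, while
$\beta$ is continuous and bounded. So a zero exists, and every zero obeys
\begin{equation}
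|\mu_*+g\av V|\le C|g|\,\Delta V^2/\sqrt N .\label{pointwise}
\end{equation}
The variance may be anomalously large at a critical point, but it cannot
be large on average. In terms of the eigenstates $|n\rangle$ of $H_m$,
define
\begin{equation}
S_N(d\omega)=\frac1N\sum_n|\langle n|\delta V|G\rangle|^2\,
\delta(\omega-E_n+E_0)\,d\omega .
\end{equation}
Except at finitely many level crossings in $I$, the ground state projector
is analytic in $\lambda$. Perturbation theory then gives $\av V=Ne_N'$,
$S_N(\{0\})=0$ and $\int\omega^{-1}dS_N=-e_N''/2$. We also have
$\int dS_N=\Delta V^2/N$ and $\int\omega\,dS_N=\av D/2N\le C$. The
Cauchy--Schwarz inequality, a familiar step with sum rules
\cite{pitaevskii91}, yields $(\Delta V^2/N)^2\le-Ce_N''$. Since $e_N$ is
concave and $|e_N'|\le J$, we have $-\int_Ie_N''\,d\lambda\le2J$. Thus
$\int_I\Delta V^4d\lambda\le CN^2$, and Eq.~(\ref{pointwise}) proves
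Eq.~(\ref{node}).

It follows that $-\int_{\lambda_1}^\lambda\mu_*\,d\lambda'/gN$ equals
$e_N(\lambda)-e_N(\lambda_1)$ up to $O(N^{-1/2})$, uniformly on $I$. For
$N\to\infty$ the zero of the geometric phase therefore determines the
energy density up to a constant. In particular it reveals every point of
$I$ where that density is not analytic, whatever the order of the
transition and the strength of the coupling.

Next we find the phase itself, under two more conditions. The first
excludes spectral weight at zero frequency,
\begin{equation}
\lim_{\omega_0\to0}\limsup_{N\to\infty}S_N([0,\omega_0])=0 .\tag{B}
\end{equation}
It holds whenever the susceptibility $-e_N''$ is bounded. The second is
self-averaging: for each fixed nested commutator $Q$ of $H_m$ and $V$,
\begin{equation}
\|(Q-\av Q)|G\rangle\|=o(N).\tag{C}
\end{equation}
For interactions of finite range on a $d$-dimensional lattice, (C) holds
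if connected correlations tend to zero with distance, uniformly in $N$ but
at any rate. Both conditions then hold for a unique ground state with a
uniform gap, where correlations decay exponentially \cite{hastings06}.
{\it Under (A), (B) and (C), for fixed $g$ and fixed $0<T\le t_0$,}
\begin{equation}
\Phi_g=-\big[\mathcal A(\theta)+o(1)\big]\frac{\mu+g\av V}{|g|\,\Delta V}+o(1),
\qquad \mathcal A(\theta)=\int_0^\infty w(e^{-x^2})\,dx ,\label{law}
\end{equation}
{\it as $N\to\infty$, uniformly in $\mu$.}

We derive a differential equation for $f$, as in Tikhomirov's method
\cite{tikhomirov81,cramer26}. In place of the decay of correlations we use
an operator conjugate to $V$. By (B) and $\int\omega\,dS_N\le C$, the mass
of $S_N$ is bounded, so $cN\le\Delta V^2\le CN$. For odd $n$,
$\int\omega^ndS_N=\av{[V,\ad^nV]}/2N$. By Eq.~(\ref{nest}), $S_N$ therefore
has an exponential moment bounded uniformly in $N$. It suffices to work
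along a subsequence on which $S_N$ converges, with all its moments, to a
measure $S$. By (B), $S$ has no atom at zero. Polynomials are dense in
$L^2$ of a measure with a finite exponential moment. Apply this to the
function $\sgn\,\omega$ and the symmetric extension of $S$. For any
$0<\eta<1$ we obtain a real odd polynomial $r$, independent of $N$, with
$\int(1-r)^2dS_N\le\eta^2$ for all large $N$.

The operator $W=r(\ad)V$ is anti-Hermitian, and
$W|G\rangle=r(H_m-E_0)\,\delta V|G\rangle$. Up to vectors of norm
$\eta\sqrt N$ we thus have $\delta V|G\rangle=W|G\rangle$ and
$\langle G|\delta V=-\langle G|W$. Since
$\dot f=-ig\av{e^{-iLt}\delta V}=-ig\av{\delta Ve^{-iLt}}$, it follows that
\begin{equation}
\dot f=-\frac{ig}2\av{[e^{-iLt},W]}+O(\eta\sqrt N)
=-\frac g2\int_0^t\av{e^{-iL(t-t')}Qe^{-iLt'}}\,dt'+O(\eta\sqrt N),
\end{equation}
where $Q=[K,W]$. The mean of this operator is
$\av Q=2gN\int r\,dS_N=2g\Delta V^2+O(\eta N)$. For $t'=O(N^{-1/2})$,
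condition (C) and Eq.~(\ref{nest}) give
\[
\|(Q-\av Q)e^{-iLt'}|G\rangle\|\le\|(Q-\av Q)|G\rangle\|+t'\|[K,Q]\|=o(N).
\]
In the variable $x=|g|\Delta V\,t$ we therefore have
$df/dx=-xf+O(\eta)+o(1)$ on each bounded interval, with a constant in
$O(\eta)$ that does not depend on $r$. As $\eta$ is arbitrary,
$f\to e^{-x^2/2}$ and $df/dx\to-xe^{-x^2/2}$. On the whole range of
integration, $|df/dx|\le1$ and, by Eq.~(\ref{echo}), $|f|\le e^{-cx^2}$.
Dominated convergence in Eq.~(\ref{gp}) gives
$|g|\Delta V\tau\to\mathcal A(\theta)$ and $R\to0$, while $\beta\to0$
because $F(T)\to0$. This proves Eq.~(\ref{law}).

For fixed $\mu$, the leading term is
$-\sgn(g)\mathcal A(\theta)\av V/\Delta V$, which is in general of order
$\sqrt N$. It does not depend on $|g|$ or $T$. The reason is geometric:
the Bloch vector spirals into the $z$ axis, and $|g|$ sets only the speed
at which the spiral is traversed.

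\section{Geometric phase induced by the XY chain}

For the XY chain we can allow any evolution time, reduce the error to a
quantity that vanishes, and follow the phase through the critical point.
The chain is
\begin{equation}
H_m(\lambda)=-\sum_{l=1}^N\Big(\frac{1+\gamma}2\sigma_l^x\sigma_{l+1}^x
+\frac{1-\gamma}2\sigma_l^y\sigma_{l+1}^y+\lambda\sigma_l^z\Big),
\qquad V=-\sum_l\sigma_l^z,
\end{equation}
with $0<\gamma\le1$, even $N$ and periodic boundary conditions. Let the two
states of the qubit shift the field to
$\lambda_{\uparrow,\downarrow}=\lambda+g_{\uparrow,\downarrow}$, and put
$g=g_\uparrow-g_\downarrow\ne0$. This covers both the coupling of Sec.~II,
$g_\downarrow=0$, and the symmetric coupling of Ref.~\cite{yi07},
$g_\downarrow=-g_\uparrow$. Equation (\ref{gp}) still holds, with
$F=\av{e^{iH_m(\lambda_\downarrow)t}e^{-iH_m(\lambda_\uparrow)t}}$ and
$f=e^{ig\av Vt}F$.

We take for $|G\rangle$ the lowest state of even parity, which the
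coupling conserves. The Jordan--Wigner transformation \cite{lieb61} reduces
the problem to one pseudospin $\tilde\sigma$ for each momentum
$k=p_j/N$, where $p_j=(2j-1)\pi$ and $j=1,\dots,N/2$. Its Hamiltonian is
$h_k(\lambda)=2[(\cos k-\lambda)\tilde\sigma^z+\gamma\sin k\,\tilde\sigma^x]$.
As in Refs.~\cite{quan06,yi07}, the decoherence factor is a product,
\begin{equation}
F=\prod_kF_k,\qquad
F_k=\langle G_k|e^{ih_k(\lambda_\downarrow)t}e^{-ih_k(\lambda_\uparrow)t}|G_k\rangle .
\end{equation}
Here $|G_k\rangle=(\cos\frac{\vartheta_k}2,-\sin\frac{\vartheta_k}2)$, with
$\cos\vartheta_k=(\lambda-\cos k)/\omega_k$,
$\sin\vartheta_k=\gamma\sin k/\omega_k$ and
$\omega_k=[(\lambda-\cos k)^2+\gamma^2\sin^2k]^{1/2}$. The magnetization
and its variance per site are
\begin{equation}
M_N=-\frac{\av V}N=\frac2N\sum_k\cos\vartheta_k,\qquad
v_N=\frac{\Delta V^2}N=\frac4N\sum_k\sin^2\vartheta_k .
\end{equation}

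Let $I$ be a compact interval of $\lambda$, which may contain the critical
points $\lambda=\pm1$. If $\gamma=1$, we exclude from $I$ the two values at
which $\lambda_\uparrow$ or $\lambda_\downarrow$ vanishes. {\it For any
fixed $\mu$, $g_\uparrow\ne g_\downarrow$ and $T>0$, uniformly on $I$,}
\begin{equation}
\Phi_g=\sgn(g)\,\mathcal A(\theta)\sqrt N\,\frac{M_N}{\sqrt{v_N}}+\mathcal E,
\qquad |\mathcal E|\le\frac C{\sqrt N},\qquad
|\partial_\lambda\mathcal E|\le\frac{C\ln N}{\sqrt N}.\label{xy}
\end{equation}
Since the error tends to zero, this fixes the phase factor $e^{i\Phi_g}$
as well.

We treat short times first. Regard $F_k$ as a function of the independent
variables $t,\lambda,k,\vartheta_k$. It is smooth in all of them and equals
1 at $t=0$, so $\ln F_k$ is smooth for $|t|\le t_1$, with $t_1\le T$
independent of $N$. The matrices and the vector are real, and hence
$F_k(-t)=F_k(t)^*$. Using also
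$\langle G_k|[h_k(\lambda_\downarrow),\tilde\sigma^z]|G_k\rangle=0$, we find
\[
\ln F_k=2igt\cos\vartheta_k-2g^2t^2\sin^2\vartheta_k+it^3a_k+t^4b_k ,
\]
with $a_k$ and $b_k$ real and smooth. Summing over $k$ gives
\begin{equation}
\ln|f|^2=-g^2Nv_Nt^2+Nt^4b(t),\qquad \arg f=Nt^3a(t),\label{short}
\end{equation}
where $a$, $\dot a$ and $b$ are bounded. Moreover,
$|\partial_\lambda\vartheta_k|\le1/(\gamma\sin k)$ and
$\sum_k1/\sin k\le CN\ln N$. The $\lambda$-derivatives of $a$, $\dot a$,
$b$, $M_N$ and $v_N$ are therefore $O(\ln N)$. Since $v_N\ge c$ on $I$, we
can decrease $t_1$ so that $|f|^2\le e^{-cNt^2}$ for $t\le t_1$.

The integrand of $\Phi_g-\beta$ is
$-w(|f|^2)(\Omega-\partial_t\arg f)$, with $\Omega=\mu-gNM_N$. The function
$w(e^{-y})$ and its first two derivatives are $O(e^{-y})$ for $y\ge0$. By
Eq.~(\ref{short}), the integrand thus differs from
$-\Omega\,w(e^{-g^2Nv_Nt^2})$ by at most
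\[
Ce^{-cNt^2}(Nt^2+N^2t^4).
\]
The $\lambda$-derivative of the difference obeys the same bound with an
extra factor $(1+Nt^2)\ln N$. The two bounds integrate to $O(N^{-1/2})$ and
$O(N^{-1/2}\ln N)$. The integral of $-\Omega\,w(e^{-g^2Nv_Nt^2})$ may be
extended to $t=\infty$ with an exponentially small error, and then equals
$-\Omega\mathcal A(\theta)/(|g|\sqrt{Nv_N})$. Its part proportional to
$\mu$ can be absorbed in $\mathcal E$, and the rest is the main term of
Eq.~(\ref{xy}).

For $t_1\le t\le T$ we must exclude revivals. The operator in $F_k$ has the
form $P_0-i\mathbf P\cdot\tilde{\boldsymbol\sigma}$, with real coefficients
and $P_0^2+\mathbf P^2=1$. The Bloch vector of $|G_k\rangle$ lies in the
$xz$ plane. Hence $|F_k|^2\le1-P_y^2$, and multiplying the two exponentials
gives
\begin{equation}
|P_y|=|g|\gamma\sin k\,
\Big|\frac{\sin2\omega_k(\lambda_\uparrow)t}{\omega_k(\lambda_\uparrow)}\,
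\frac{\sin2\omega_k(\lambda_\downarrow)t}{\omega_k(\lambda_\downarrow)}\Big| .
\end{equation}
The dispersion $\omega_k$ is constant in $k$ only for $\gamma=1$ and zero
field, which we have excluded. So for each $t>0$, $P_y$ vanishes at only
finitely many $k$. By continuity and compactness, $\sum_kP_y^2\ge cN$ for
large $N$, uniformly on $[t_1,T]\times I$. The product of the $|F_k|$ is
then $O(e^{-cN})$, even if two factors are omitted. Consequently $F$,
$\dot F$ and their $\lambda$-derivatives are exponentially small. The same
follows for $\beta$, for the part of Eq.~(\ref{gp}) coming from $t\ge t_1$,
and for their $\lambda$-derivatives. This completes the proof of
Eq.~(\ref{xy}).

We now discuss the consequences, taking $g>0$. As $N\to\infty$,
$\Phi_g/\sqrt N$ tends to $\mathcal A(\theta)M/\sqrt v$, where
$M=\pi^{-1}\int_0^\pi\cos\vartheta_k\,dk$. The function $e^{2i\vartheta_k}$
is rational in $e^{ik}$, and its residues give
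\begin{equation}
v=\frac{2\gamma}{1+\gamma}\quad(|\lambda|\le1),\qquad
v=\frac{2\gamma^2}{\varrho\,(|\lambda|+\varrho)}\quad(|\lambda|\ge1),\qquad
\varrho=\sqrt{\lambda^2+\gamma^2-1}.
\end{equation}
For the Ising chain the limit is simply
$\mathcal A(\theta)M(\lambda)\max(1,|\lambda|)$. For every $\gamma$ it
increases with $\lambda$, and at large field it behaves as
$\mathcal A(\theta)\lambda/\gamma$. In this regime the phase therefore does
not vanish far from criticality, contrary to what was reported in
Ref.~\cite{yi07}. Nor does it peak at $\lambda=1$. The critical point shows
up in its slope.

To obtain the slope we need
\begin{equation}
M_N'=\frac2N\sum_k\frac{\gamma^2\sin^2k}{\omega_k^3},\qquad
v_N'=-\frac8N\sum_k\frac{\gamma^2\sin^2k\,(\lambda-\cos k)}{\omega_k^4}.
\label{slopes}
\end{equation}
At $\lambda=1$ the first summand differs from $1/(\gamma k)$ by a bounded
function, and the second is bounded. Also $v_N(1)=v_c+O(1/N)$, with
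$v_c=2\gamma/(1+\gamma)$, and $M_N(1)$ tends to
$M_c=2\arccos\gamma/(\pi\sqrt{1-\gamma^2})$, which is $2/\pi$ at
$\gamma=1$. Equation (\ref{xy}) then gives
\begin{equation}
\frac1{\sqrt N}\,\partial_\lambda\Phi_g\big|_{\lambda=1}
=\frac{\mathcal A(\theta)}{\pi\gamma\sqrt{v_c}}\ln N+O(1).\label{log}
\end{equation}

Now put $\lambda=1+\gamma x/N$ with $x$ fixed, and subtract from each sum
in Eq.~(\ref{slopes}) its value at $\lambda=1$. The second
$\lambda$-derivatives of $\cos\vartheta_k$ and $\sin^2\vartheta_k$ are
$O(\omega_k^{-2})$. For $k\le\pi/2$ the $j$th term of each difference is
therefore at most $C|x|/j^2$, and the terms with $k>\pi/2$ add up to
$O(1/N)$. So we may take the limit term by term, using
$N\omega_k\to\gamma(x^2+p_j^2)^{1/2}$. The sum for $v_N'$ is evaluated by
differentiating $\sum_j(x^2+p_j^2)^{-1}=\tanh(x/2)/4x$. The factors $M_N$
and $v_N$ change by only $O(N^{-1}\ln N)$ across this window. We arrive at
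\begin{multline}
\lim_{N\to\infty}\frac1{\sqrt N}\Big[\partial_\lambda\Phi_g\big|_{\lambda=1+\gamma x/N}
-\partial_\lambda\Phi_g\big|_{\lambda=1}\Big]\\
=\frac{\mathcal A(\theta)}{\gamma\sqrt{v_c}}
\bigg\{2\sum_{j=1}^\infty\Big[\frac{p_j^2}{(x^2+p_j^2)^{3/2}}-\frac1{p_j}\Big]
+\frac{M_c}{2v_c}\,\frac d{dx}\Big(x\tanh\frac x2\Big)\bigg\}.\label{fss}
\end{multline}
The scaling variable is $N(\lambda-1)$, which gives the correlation length
exponent $\nu=1$. The first term is even in $x$. It comes from the
logarithmic singularity of the transverse susceptibility, which also
governs the ground state Berry phase \cite{zhu06}. The second term is odd
and comes from the kink in the variance, so it is produced by the dephasing
of the qubit. Neither Eq.~(\ref{log}) nor Eq.~(\ref{fss}) depends on $\mu$,
$T$ or the strength of the coupling.

\section{Conclusion}

We have shown that the geometric phase of a dephased qubit detects quantum
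phase transitions without any need for weak coupling or solvability. The
basic tool is a Gaussian bound on the decoherence factor, valid in critical
as well as gapped ground states. It implies that the zero of the phase
determines the ground state energy density, for example in the quantum
Ising model in any dimension. When the fluctuations are regular, the phase
follows the universal law (\ref{law}). For the XY chain it is given with
vanishing error by Eq.~(\ref{xy}), and its critical behavior by
Eqs.~(\ref{log}) and (\ref{fss}).

The results have the following limitations. The general statements require
condition (A) and an evolution time below an $N$-independent constant
$t_0$. Some such restriction is needed, since the Ising chain has complete
revivals when $\lambda+g=0$. We have not verified (B) and (C) at the
critical points of nonintegrable models, so there only Eqs.~(\ref{echo})
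and (\ref{node}) are established. The equatorial initial state
$\theta=\pi/4$ is excluded, and dissipative couplings have not been
treated.

\begin{thebibliography}{99}
\bibitem{sjoqvist00} E. Sj\"oqvist {\it et al.}, Phys. Rev. Lett. {\bf 85},
2845 (2000).
\bibitem{tong04} D. M. Tong, E. Sj\"oqvist, L. C. Kwek, and C. H. Oh, Phys.
Rev. Lett. {\bf 93}, 080405 (2004).
\bibitem{carollo05} A. C. M. Carollo and J. K. Pachos, Phys. Rev. Lett.
{\bf 95}, 157203 (2005).
\bibitem{zhu06} S.-L. Zhu, Phys. Rev. Lett. {\bf 96}, 077206 (2006).
\bibitem{yuan07} Z.-G. Yuan, P. Zhang, and S.-S. Li, arXiv:quant-ph/0610218.
\bibitem{vasani26} C. R. Vasani and E. Sj\"oqvist, arXiv:2605.24645.
\bibitem{yi07} X. X. Yi and W. Wang, arXiv:quant-ph/0703049.
\bibitem{cucchietti10} F. M. Cucchietti, J.-F. Zhang, F. C. Lombardo,
P. I. Villar, and R. Laflamme, Phys. Rev. Lett. {\bf 105}, 240406 (2010);
arXiv:1006.1468.
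\bibitem{zhang12} X.-X. Zhang, A.-P. Zhang, and F.-L. Li, arXiv:1204.2627.
\bibitem{wild23} D. S. Wild and \'A. M. Alhambra, PRX Quantum {\bf 4},
020340 (2023).
\bibitem{goderis89} D. Goderis and P. Vets, Commun. Math. Phys. {\bf 122},
249 (1989).
\bibitem{cramer26} M. Cramer, F. G. S. L. Brand\~ao, M. Gu\c{t}\u{a},
\'A. M. Alhambra, and M. Scandi, arXiv:2605.03829.
\bibitem{kuwahara16} T. Kuwahara, T. Mori, and K. Saito, Ann. Phys. (N.Y.)
{\bf 367}, 96 (2016).
\bibitem{arad16} I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016)
033301.
\bibitem{pitaevskii91} L. Pitaevskii and S. Stringari, J. Low Temp. Phys.
{\bf 85}, 377 (1991).
\bibitem{hastings06} M. B. Hastings and T. Koma, Commun. Math. Phys.
{\bf 265}, 781 (2006); B. Nachtergaele and R. Sims, {\it ibid.} {\bf 265},
119 (2006).
\bibitem{tikhomirov81} A. N. Tikhomirov, Theory Probab. Appl. {\bf 25}, 790
(1981).
\bibitem{lieb61} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.)
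{\bf 16}, 407 (1961).
\bibitem{quan06} H. T. Quan, Z. Song, X. F. Liu, P. Zanardi, and C. P. Sun,
Phys. Rev. Lett. {\bf 96}, 140604 (2006).
\end{thebibliography}

\end{document}
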